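\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[textwidth=160mm,textheight=232mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\A}{\mathcal A}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Span}{\operatorname{span}}
\title{A short proof of the uniqueness of the Ree curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $q=3q_0^2$ with $q_0=3^s$. Tafazolian recently proved that, for
$s\ge1$, the Ree curve is the only curve over $\F_q$ that has genus
$\frac32q_0(q-1)(q+q_0+1)$ and $q^3+1$ rational points. We give a short
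proof which treats all $s\ge0$ at once. On the square of such a curve
there is a function whose zeros are the diagonal and graphs of
Frobenius. The equations of the Ree curve are obtained from three
coefficients of its expansion at a rational point.
\end{abstract}
\maketitle

\section{Introduction}
The groups of types ${}^2A_2$, ${}^2B_2$ and ${}^2G_2$ give rise, by the
construction of Deligne and Lusztig \cite{DL}, to the Hermitian, Suzuki
and Ree curves. Each of these is the only curve over its ground field
with its genus and its number of rational points. This is due to R\"uck
and Stichtenoth \cite{RS} in the first case, to Fuhrmann and Torres
\cite{FT} in the second, and to Tafazolian \cite{Taf} in the third. The
purpose of this note is to give a simple proof in the third case.

Fix $s\ge0$ and write $q_0=3^s$, $q=3q_0^2$ and $k=\F_q$. The equations
\begin{equation}\label{eq:ree}
 y^q-y=x^{q_0}(x^q-x),\qquad z^q-z=x^{2q_0}(x^q-x)
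\end{equation}
define the function field of the Ree curve $\cR_q$; see \cite{Ped,HP}.

\begin{theorem}\label{thm:main}
Every smooth, projective, geometrically irreducible curve $X/k$ with
\begin{equation}\label{eq:hyp}
 \#X(k)=q^3+1\qquad\text{and}\qquad g(X)=\frac32q_0(q-1)(q+q_0+1)
\end{equation}
is isomorphic to $\cR_q$ over $k$.
\end{theorem}

For $s\ge1$ this is \cite[Theorem~1.1]{Taf}. The case $s=0$, of genus
$15$ over $\F_3$, is not considered there and needs no extra work here.
Earlier characterizations assumed in addition that the automorphism
group is the Ree group \cite{HP}, or that $q_0\ge9$ and two prescribed
integers are non-gaps at a rational point \cite{TT}. The proof in
\cite{Taf} uses St\"ohr--Voloch theory and then bounds the genus of a
compositum from both sides, by conductors and by Frobenius traces. This
settles $q_0\ge27$. The case $q_0=9$ requires finer numerical estimates,
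and $q_0=3$ a long analysis of Hasse derivatives. None of these steps is
needed below.

Our argument runs as follows. As in \cite{TT,Taf}, the explicit formula
gives a linear equivalence involving a point of $X$ and its Frobenius
images. We assemble these equivalences into a single function $B$ on
$X\times X$. Its zero divisor is symmetric and has an explicit local
equation at $(Q,Q)$ for each rational point $Q$. Expanding $B$ at one
such point $(P,P)$ produces functions $x,w_1,w_2$ with known pole orders
at $P$. Expanding it at the others shows that, at each rational point
$Q\ne P$, the functions $w_1$ and $w_2$ agree to high order with linear
polynomials in $x$. By counting the zeros of a differential we deduce
that $(w_i^q-w_i)/(x^q-x)$ is a $3q_0$-th power. The roots are
identified by their pole orders, and \eqref{eq:ree} follows.

Several ingredients have precedents. The function $B$ is an analogue of
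the Hermitian form that Korchm\'aros and Torres \cite{KT} attach to a
maximal curve. On the Ree curve itself, a function of two points of this
kind is written down from the equations by Skabelund \cite[\S4]{Ska};
see also \cite{ED}. Graphs of Frobenius on $X\times X$ have been used to
bound numbers of points since Weil, notably in \cite{HalPer}. The
functions $w_1,w_2$ and their relations with $y,z$ on $\cR_q$ are
Pedersen's \cite{Ped}. Finally, identifying a root of $(u^q-u)/(x^q-x)$
by its pole order is the method of \cite{FT,TT}. What we add is the
construction of $B$ from \eqref{eq:hyp} alone and the use of its local
expansions.

In what follows $X$ satisfies \eqref{eq:hyp}, $F=k(X)$, $g=g(X)$, and
$P\in X(k)$ is fixed. Riemann--Roch spaces $L(D)$ are taken over $k$,
and $\Phi$ is the $q$-Frobenius morphism of $X$. We set
\[
 r=3q_0,\qquad m=q^2+rq+2q+r+1,
\]
so that
\begin{equation}\label{eq:constants}
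 3\le r\le q,\qquad rq_0=q,\qquad r^2=3q,\qquad 2g=(r+1)q^2-q-r.
\end{equation}

\section{Preliminaries}\label{sec:prelim}
This section collects standard material. For function fields we refer
to \cite{Sti}.

\subsection{The Ree extension}
Let $x$ be transcendental over $k$ and let $y,z$ satisfy \eqref{eq:ree}.
The other solutions are $(y+a,z+b)$ with $a,b\in k$. So $k(x,y,z)$ is a
Galois extension of $k(x)$ which does not depend on the chosen solution,
and its group embeds in $(k^2,+)$. One has
\begin{equation}\label{eq:degree}
 [k(x,y,z):k(x)]=q^2.
\end{equation}
This is well known \cite{Ped}. We recall the reason, which is valid for
$s=0$ too. A proper subgroup of $k^2$ is killed by some map
$(a,b)\mapsto\Tr_{k/\F_3}(\beta a+\gamma b)$ with
$(\beta,\gamma)\ne(0,0)$. If the Galois group were such a subgroup, then
$\theta=\sum_{i=0}^{2s}(\beta y+\gamma z)^{3^i}$ would lie in $k(x)$.
Now $\theta^3-\theta=(\beta x^{q_0}+\gamma x^{2q_0})(x^q-x)$ is congruent
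modulo $\{c^3-c:c\in k(x)\}$ to
\[
 \gamma^{1/q_0}x^{r+2}+\beta^{1/q_0}x^{r+1}
 -\gamma x^{2q_0+1}-\beta x^{q_0+1}.
\]
This polynomial has degree prime to three, so it is not of the form
$c^3-c$, a contradiction.

\subsection{Frobenius and the seesaw principle}
By Weil's theorem \cite[Ch.~5]{Sti}, the eigenvalues of Frobenius on the
Jacobian of $X$ are complex numbers $\alpha_j,\bar\alpha_j$
$(1\le j\le g)$ with $\alpha_j\bar\alpha_j=q$ and
\begin{equation}\label{eq:weil}
 S_i:=\sum_{j=1}^g(\alpha_j^i+\bar\alpha_j^i)=q^i+1-\#X(\F_{q^i})
 \qquad(i\ge1).
\end{equation}
The Frobenius endomorphism of the Jacobian is semisimple \cite{Tate}.
Hence it is annihilated by every polynomial in $\mathbb Z[T]$ that
vanishes at all these eigenvalues.

The seesaw principle \cite[\S5]{Mum} says that a line bundle on
$X\times X$ is trivial if it is trivial on $\{Q\}\times X$ for every
geometric point $Q$ and on $X\times\{P\}$. A bundle defined over $k$ is
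then trivial over $k$, because global sections commute with extension of
the ground field.

\subsection{Two counts of zeros}
Let $Q\in X(k)$, and let $u\in F$ have pole divisor $nQ$ with $n>0$. The
function $u^q-u$ has $qn$ zeros and vanishes at the $q^3$ other rational
points, so $n\ge q^2$. This is the bound of Lewittes \cite{Lew}. Thus
\begin{equation}\label{eq:lewittes}
 L\bigl((q^2-1)Q\bigr)=k,\qquad \dim L(q^2Q)\le2\qquad(Q\in X(k)).
\end{equation}

Denote by $\A\subset F$ the ring of functions with no pole outside $P$,
and put $\mu(u)=-v_P(u)$ for $0\ne u\in\A$. If $u\in\A$ is not a cube,
then $du$ is nonzero and regular outside $P$. Let $\zeta(u)$ be the
degree of the part of the divisor $(du)$ supported outside $P$. Then
$2g-2=\zeta(u)+v_P(du)\ge\zeta(u)-\mu(u)-1$. By \eqref{eq:constants} we
have $2g<(r+1)q^2<(3r-4)q^2$, and therefore
\begin{equation}\label{eq:zeros}
 \zeta(u)-\mu(u)<(3r-4)q^2\qquad(u\in\A,\ du\ne0).
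\end{equation}

\section{The Frobenius correspondence}\label{sec:frobenius}
We start from the known divisor relation \cite[\S3]{TT},
\cite[Proposition~3.1]{Taf}, and include its proof.

\begin{proposition}\label{prop:relation}
For every geometric point $Q$ of $X$,
\begin{equation}\label{eq:relation}
 q^2Q+rq\,\Phi(Q)+2q\,\Phi^2(Q)+r\,\Phi^3(Q)+\Phi^4(Q)\sim mP.
\end{equation}
\end{proposition}
\begin{proof}
The numbers $\tau_j=\alpha_j+\bar\alpha_j$ are real, and
$S_i\le q^i-q^3$ by \eqref{eq:weil} and \eqref{eq:hyp}. Expanding with
$\alpha_j\bar\alpha_j=q$ and $r^2=3q$, we find
\begin{align*}
 \sum_{j=1}^g\tau_j^2(\tau_j+r)^2
 &=S_4+2rS_3+7qS_2+6rqS_1+12q^2g\\
 &\le6q^2\bigl(2g-(r+1)q^2+q+r\bigr)=0.
\end{align*}
So every $\tau_j$ is $0$ or $-r$. Consequently the Frobenius
endomorphism of the Jacobian is annihilated by
\[
 (T^2+q)(T^2+rT+q)=T^4+rT^3+2qT^2+rqT+q^2.
\]
Evaluating on the class of $Q-P$ gives \eqref{eq:relation}.
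\end{proof}

On $X\times X$, let $\Delta$ be the diagonal, let
$\Gamma_i=\{(Q,\Phi^i(Q))\}$ be the graph of $\Phi^i$, and let
$\Gamma_i'=\{(\Phi^i(Q),Q)\}$ be its transpose. The divisor
\[
 Z=\Gamma_2+r\Gamma_1+2q\Delta+r\Gamma_1'+\Gamma_2'
\]
is defined over $k$ and is invariant under the exchange of the factors.

\begin{proposition}\label{prop:B}
There is a function $B\in L(mP)\otimes_kL(mP)$ on $X\times X$ with
divisor
\begin{equation}\label{eq:divB}
 Z-m(\{P\}\times X)-m(X\times\{P\}).
\end{equation}
\end{proposition}
\begin{proof}
Every geometric point has the form $\Phi^2(Q)$. On the fibre
$\{\Phi^2(Q)\}\times X$, for $i=1,2$, the curve $\Gamma_i$ cuts out
$\Phi^{2+i}(Q)$, and $\Gamma_i'$ cuts out
$(\Phi^i)^*(\Phi^2(Q))=q^i\Phi^{2-i}(Q)$. Thus $Z$ cuts out the left side
of \eqref{eq:relation}. The line bundle of \eqref{eq:divB} is therefore
trivial on all these fibres, and by symmetry on $X\times\{P\}$. By the
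seesaw principle, \eqref{eq:divB} is the divisor of a function $B$
defined over $k$. Since $Z\ge0$, the K\"unneth formula places $B$ in
$L(mP)\otimes_kL(mP)$.
\end{proof}

Let $Q\in X(k)$, let $t\in F$ be a uniformizer at $Q$, and let $t_1,t_2$
be its pullbacks under the two projections. The completed local ring of
$X\times X$ at $(Q,Q)$ is $k[[t_1,t_2]]$.

\begin{lemma}\label{lem:expansion}
Let $f=\sum_{i\ge0}f_i(t_1)\,t_2^i$ be a local equation of $Z$ at
$(Q,Q)$, and let $m-n_i$ be the order of the power series $f_i$. Then
$n_i\le q^2$ for $0\le i\le r$, and
\[
 n_0=0,\qquad n_1=q^2,\qquad n_{r+1}=q^2+rq,\qquad n_{q+r+1}=q^2+rq+q.
\]
The same holds with $t_1$ and $t_2$ interchanged.
\end{lemma}
\begin{proof}
Since $t$ is defined over $k$, the smooth curves $\Gamma_i$ and
$\Gamma_i'$ have local equations $t_1^{q^i}-t_2$ and $t_1-t_2^{q^i}$.
Hence
\[
 f=\varepsilon\,(t_1^{q^2}-t_2)(t_1^q-t_2)^r(t_1-t_2)^{2q}
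   (t_1-t_2^q)^r(t_1-t_2^{q^2})
\]
for a unit $\varepsilon\in k[[t_1,t_2]]$. As $q+r+1<rq$, we may work
modulo $t_2^{rq}$. The last two factors then become $t_1^r$ and $t_1$.
In characteristic three this gives
\[
 t_1^{-m}f\equiv\varepsilon
 \Bigl(1-\frac{t_2}{t_1^{q^2}}\Bigr)
 \Bigl(1-\frac{t_2^r}{t_1^{rq}}\Bigr)
 \Bigl(1+\frac{t_2^q}{t_1^q}+\frac{t_2^{2q}}{t_1^{2q}}\Bigr)
 =\varepsilon\sum_{a,b,c}(-1)^{a+b}\,
   \frac{t_2^{\,a+br+cq}}{t_1^{\,aq^2+brq+cq}},
\]
where $a,b\in\{0,1\}$ and $c\in\{0,1,2\}$. Call $a+br+cq$ the degree of
a term of the sum, and $aq^2+brq+cq$ its weight. The number $n_i$ is the
pole order in $t_1$ of the coefficient of $t_2^i$. It is at most the
largest weight of a term of degree $\le i$. Equality holds if only one
such term has that weight and its degree is exactly $i$, because
$\varepsilon$ is a unit.

A term of degree $\le r$ has $a+b+c\le1$, and so has weight at most
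$q^2$. The only terms of degree $\le1$ are $1$ and $-t_2/t_1^{q^2}$,
which gives $n_0$ and $n_1$. A term with $(a,b)\ne(1,1)$ has weight at
most $q^2+2q<q^2+rq$, whereas the terms with $a=b=1$ have degree
$r+1+cq$ and weight $q^2+rq+cq$. This gives $n_{r+1}$ and $n_{q+r+1}$.
The last assertion follows from the symmetry of $Z$.
\end{proof}

Write $B=\sum_ju_j\otimes u_j^*$, with $u_j,u_j^*\in L(mP)$ and the
$u_j^*$ linearly independent over $k$. Let $W\subset\A$ be the $k$-span
of the $u_j$. The two directions of expansion in
Lemma~\ref{lem:expansion} give the two properties of $W$ that we need.

\begin{proposition}\label{prop:W}
\leavevmode
\begin{enumerate}
\item The space $W$ contains $1$ and functions $x,w_1,w_2$ with
\[
 \mu(x)=q^2,\qquad \mu(w_1)=q^2+rq,\qquad \mu(w_2)=q^2+rq+q.
\]
\item For every rational point $Q\ne P$, the image of $W$ in
$\cO_Q/\fm_Q^{r+1}$ has dimension at most two.
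\end{enumerate}
\end{proposition}
\begin{proof}
(1) At $(P,P)$ the function $f=(t_1t_2)^mB$ is a local equation of $Z$.
If $\lambda_{ij}\in k$ is the coefficient of $t^i$ in $t^mu_j^*$, then
$t^{-m}f_i(t)$ is the expansion at $P$ of $\sum_j\lambda_{ij}u_j\in W$.
This function thus has pole order $n_i$. Take $i=0$, $1$, $r+1$ and
$q+r+1$.

(2) At $(Q,Q)$ the function $B$ is itself a local equation of $Z$.
Expand $u_j=\sum_ia_{ij}t^i$ at $Q$. The coefficient of $t_1^i$ in $B$
is then
\[
 c_i=\sum_ja_{ij}u_j^*\in L(mP).
\]
Lemma~\ref{lem:expansion}, with the variables interchanged, gives
$v_Q(c_0)=m$ and $v_Q(c_i)\ge m-q^2$ for $i\le r$. Hence
$(c_0)=mQ-mP$, and $c_i/c_0\in L(q^2Q)$ for $i\le r$. By
\eqref{eq:lewittes}, the span of $c_0,\ldots,c_r$ has dimension at most
two. Since the $u_j^*$ are independent, the matrix $(a_{ij})$ with rows
$0\le i\le r$ has rank at most two. Its columns are the images of the
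$u_j$ in $\cO_Q/\fm_Q^{r+1}$.
\end{proof}

\section{The equations of the curve}\label{sec:equations}
Fix $x,w_1,w_2$ as in Proposition~\ref{prop:W}. The function $x^q-x$ has
pole divisor $q^3P$ and vanishes at the $q^3$ rational points $Q\ne P$.
These zeros are therefore simple, and there are no others. In particular
$x-x(Q)$ is a uniformizer at each such $Q$, and
\[
 \delta u=\frac{u^q-u}{x^q-x}
\]
defines a $k$-linear map $\delta:\A\to\A$. We have $\delta1=0$,
$\delta x=1$, and
\begin{equation}\label{eq:delta-pole}
 \mu(\delta u)=q\bigl(\mu(u)-q^2\bigr)\qquad(u\in\A\setminus k).
\end{equation}
If $\mu(u)>q^2$, then $\delta u$ is not constant. Extracting cube roots
as long as possible, we may write
\begin{equation}\label{eq:root}
 \delta u=h^e,\qquad h\in\A,\quad dh\ne0,\quad e\in\{1,3,9,\ldots\}.
\end{equation}

\subsection{Roots and small pole orders}
Both lemmas below follow from \eqref{eq:zeros}, which prevents $e$ from
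being small.

\begin{lemma}\label{lem:power}
The functions $\delta w_1$ and $\delta w_2$ are $r$-th powers in $\A$.
\end{lemma}
\begin{proof}
Let $u\in\{w_1,w_2\}$, and take $h,e$ as in \eqref{eq:root}. We must
show that $e\ge r$. Suppose not, so that $n=r/e$ is a positive multiple
of three.

Let $Q\ne P$ be rational. The images of $1$ and $x$ in
$\cO_Q/\fm_Q^{r+1}$ are independent, so by Proposition~\ref{prop:W} they
span the image of $W$. Thus $u=a+bx+\eta$ with $a,b\in k$ and
$v_Q(\eta)\ge r+1$. It follows that $h^e-b=\delta\eta$ vanishes at $Q$
to order at least $r$, that is, $v_Q(h-b^{1/e})\ge n$. As $3\mid n$, we
get $v_Q(dh)\ge n$.

Summing over $Q$ gives $\zeta(h)\ge nq^3$. By \eqref{eq:delta-pole},
$\mu(h)\le(r+1)q^2/e\le\frac43nq^2$. Hence
\[
 \zeta(h)-\mu(h)\ge n\bigl(q-\tfrac43\bigr)q^2\ge(3q-4)q^2\ge(3r-4)q^2,
\]
which contradicts \eqref{eq:zeros}.
\end{proof}

For $s\ge1$ the next lemma is also a consequence of
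\cite[Proposition~3.4]{Taf}, which rests on St\"ohr--Voloch theory. We
prove it directly, with an auxiliary function of the type used in
\cite[\S\S4 and~6]{Taf}.

\begin{lemma}\label{lem:gap}
No $u\in\A$ satisfies $q^2<\mu(u)<q^2+q_0q$.
\end{lemma}
\begin{proof}
Suppose that $u$ does, and take $h,e$ as in \eqref{eq:root}. By
\eqref{eq:lewittes} and \eqref{eq:delta-pole},
\[
 eq^2\le\mu(h^e)<q_0q^2.
\]
Since $e$ and $q_0$ are powers of three, $q_0\ge3e\ge3$. Put
$w=u^{q/e}-x^{q/e}h\in\A$. Then
\[
 dw=-x^{q/e}\,dh\ne0,\qquad w^e=u^q-x^qh^e=u-xh^e.
\]
The first identity gives $\zeta(w)\ge q^3/e$, because $x$ has $q^2$
zeros. The second gives $\mu(w)<(q_0+1)q^2/e$. Therefore
\[
 \zeta(w)-\mu(w)>\frac{q-q_0-1}{e}\,q^2
 \ge\Bigl(3r-3-\frac3{q_0}\Bigr)q^2\ge(3r-4)q^2,
\]
again contradicting \eqref{eq:zeros}.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
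For $w,h\in\A$ we have the implication
\begin{equation}\label{eq:transfer}
 \delta w=h^r\quad\Longrightarrow\quad
 \delta(x^{q_0}h-w^{q_0})=x^{q_0}\,\delta h.
\end{equation}
Indeed, $rq_0=q$ gives $(w^q-w)^{q_0}=(x^{qq_0}-x^{q_0})h^q$. So
$u=x^{q_0}h-w^{q_0}$ satisfies
\[
 u^q-u=x^{qq_0}h^q-x^{q_0}h-(x^{qq_0}-x^{q_0})h^q=x^{q_0}(h^q-h).
\]

By Lemma~\ref{lem:power} and \eqref{eq:delta-pole}, there are
$h_1,h_2\in\A$ with
\[
 \delta w_1=h_1^r,\quad \mu(h_1)=q^2,\qquad
 \delta w_2=h_2^r,\quad \mu(h_2)=q^2+q_0q.
\]
By \eqref{eq:lewittes}, $h_1=ax+b$ with $a\in k^\times$ and $b\in k$.
After replacing $w_1$ by $a^{-r}(w_1-b^rx)$, we have $\delta w_1=x^r$.
Put $y=x^{q_0+1}-w_1^{q_0}$. Then \eqref{eq:transfer} gives
\begin{equation}\label{eq:y}
 \delta y=x^{q_0},
\end{equation}
and so $\mu(y)=q^2+q_0q$ by \eqref{eq:delta-pole}.

Lemma~\ref{lem:gap} and \eqref{eq:lewittes} now show that
$L((q^2+q_0q)P)=\Span_k\{1,x,y\}$. Hence $h_2=\alpha y+\beta x+\gamma$
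with $\alpha\in k^\times$ and $\beta,\gamma\in k$. After replacing $w_2$
by $\alpha^{-r}(w_2-\beta^rw_1-\gamma^rx)$, we have $\delta w_2=y^r$. Put
$z=x^{q_0}y-w_2^{q_0}$. A second application of \eqref{eq:transfer} gives
\begin{equation}\label{eq:z}
 \delta z=x^{q_0}\,\delta y=x^{2q_0}.
\end{equation}

Equations \eqref{eq:y} and \eqref{eq:z} say that $x,y,z\in F$ satisfy
\eqref{eq:ree}. So $k(x,y,z)\subseteq F$ is the function field of
$\cR_q$, and it has degree $q^2$ over $k(x)$ by \eqref{eq:degree}. Since
$[F:k(x)]=\mu(x)=q^2$, we conclude that $F=k(x,y,z)$.
\end{proof}

\end{document}
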